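\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Classification of monic PCF endomorphisms]{The classification of post-critically finite monic polynomial endomorphisms of $\mathbb{P}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
An endomorphism of $\PP^N$ of degree $d\geq 2$ is a monic polynomial if it has a totally invariant hyperplane on which it acts as the $d$th power map. Ingram proved that, in characteristic $0$ or $p>d$, post-critically finite (PCF) monic polynomials do not move in families. We determine all of these maps, for every $N$ and $d$ and in the same characteristics. Each is assembled from univariate PCF polynomials, possibly twisted by monomials, and from Chebyshev maps of the plane of type $A_2$. It follows that the Zariski closure of the PCF locus has dimension exactly $N(d-1)$, and that the height of a PCF monic polynomial is bounded in terms of $d$ alone.
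\end{abstract}
\maketitle

\section{Introduction}

A morphism $f:\PP^N\to\PP^N$ of degree $d\geq 2$ is \emph{post-critically finite} (PCF) if the forward images of its critical locus make up only finitely many hypersurfaces. In dimension one these maps are rigid but plentiful. By Thurston's theorem~\cite{dh}, the only families are the flexible Latt\`es maps, and yet the PCF polynomials are Zariski dense among all polynomials~\cite{bd}. In higher dimension the known examples come from special constructions \cite{fs, koch, veselov}. Following work of Ingram, Ramadas, and Silverman~\cite{irs}, it was shown by Gauthier, Taflin, and Vigny~\cite{gtv} that PCF maps are not Zariski dense when $N\geq 2$. One may therefore hope, at least in natural classes of morphisms, to list them.

We do this for the class of \emph{monic polynomials}, introduced by Ingram~\cite{ingram}. In affine coordinates these are the maps $f=(f_1, \ldots, f_N)$ with
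\[f_i=x_i^d+(\text{terms of degree less than $d$ in }x_1, \ldots, x_N).\]
The main theorem of \cite{ingram} states that, in characteristic $0$ or $p>d$, the PCF locus in the moduli space of monic polynomials is a countable union of points. Similar rigidity theorems were later proved for minimally critical maps \cite{mincritA, mincritP}. As for identifying the points, a computer search in \cite{ingram} settles the case $N=d=2$ over $\QQ$, and Noytaptim and Zhong~\cite{nz} have described the families of quadratic skew products of the plane in which PCF maps are dense.

To state our result we need a normalization and two constructions. Throughout, $k$ is an algebraically closed field of characteristic $0$ or $p>d$. A monic polynomial is \emph{centered} if $x_i^{d-1}$ does not occur in $f_i$, for any $i$. Every monic polynomial is conjugate to a centered one by a unique translation.

Let $g(z)=z^d+c_2z^{d-2}+\cdots+c_d$, and let $x^\alpha$ be a monomial in the variables other than $x_i$, with non-negative rational exponents of sum less than $1$. Suppose that $n\alpha$ is integral whenever $c_n\neq 0$. The \emph{twist} of $g(x_i)$ by $x^\alpha$ is the polynomial
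\[x^{d\alpha}g(x_i/x^\alpha)=x_i^d+c_2x^{2\alpha}x_i^{d-2}+\cdots+c_dx^{d\alpha}.\]
The choice $\alpha=0$ is allowed, and gives back $g(x_i)$.

Next, for $\eta, \eta'\in k^*$, set
\begin{equation}\label{eq:pi}
\pi_{\eta, \eta'}(x, y)=\left(x+\frac{\eta y}{x}+\frac{\eta\eta'}{y},\ y+\frac{\eta' x}{y}+\frac{\eta\eta'}{x}\right).
\end{equation}
Up to scalars, these coordinates are the first two elementary symmetric functions of $x$, $\eta y/x$, and $\eta\eta'/y$, and the third is constant. So if $\eta^{d-1}=(\eta')^{d-1}=1$, there is a unique polynomial map $\mathsf{T}_{\eta, \eta'}:\AA^2\to\AA^2$ with
\[\mathsf{T}_{\eta, \eta'}\big(\pi_{\eta, \eta'}(x, y)\big)=\pi_{\eta, \eta'}(x^d, y^d).\]
These are the \emph{Chebyshev maps of type $A_2$} \cite{hw, veselov}. For example, $\mathsf{T}_{1, 1}$ is $(x^2-2y, y^2-2x)$ when $d=2$, and $(x^3-3xy+3, y^3-3xy+3)$ when $d=3$.

\begin{theorem}\label{th:main}
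Let $N\geq 1$ and $d\geq 2$, and let $k$ be an algebraically closed field of characteristic $0$ or $p>d$. A centered monic polynomial $f$ of degree $d$ over $k$ is PCF if and only if the variables can be partitioned into
\begin{enumerate}
\item\label{it:power} variables $x_i$ with $f_i=x_i^d$;
\item\label{it:twist} variables $x_i$ for which $f_i$ is the twist of a univariate PCF polynomial $g_i(x_i)\neq x_i^d$ by a monomial in the variables of type \eqref{it:power};
\item\label{it:cheb} pairs of variables $x_i, x_j$ with $(f_i, f_j)=\mathsf{T}_{\eta, \eta'}(x_i, x_j)$, for some $(d-1)$th roots of unity $\eta, \eta'$.
\end{enumerate}
\end{theorem}

In particular, the rigidity theorem of \cite{ingram} in dimension $N$ follows from the case $N=1$. Some restriction on the characteristic is needed. If $2p<d$ and $p\nmid d$, then the critical locus of $(x^d+x^py^p, y^d+x^py^p)$ consists of the two axes, both invariant, but the map is not of the above form.

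The centered monic polynomials form an affine space of dimension $N\binom{N+d-1}{N}-N$. Theorem~\ref{th:main} shows how little of it the PCF maps occupy.

\begin{corollary}\label{cor:closure}
The Zariski closure of the PCF locus in the space of centered monic polynomials has dimension exactly $N(d-1)$. If $k=\overline{\FF}_p$, with $p>d$, then the PCF locus is itself a finite union of affine subspaces.
\end{corollary}

It is also proved in \cite{ingram} that the PCF monic polynomials over $\overline{\QQ}$ which fix the origin have height bounded in terms of $N$ and $d$. For $f$ defined over a number field $L$, the height in question is
\[h_{\mathrm{Weil}}(f)=\sum_{v\in M_L}\frac{[L_v:\QQ_v]}{[L:\QQ]}\log^+\max|c|_v^{1/(d-e)},\]
where $c$ runs over the coefficients of the monomials of degree $e<d$ in the $f_i$. The dependence on the dimension can now be removed.

\begin{corollary}\label{cor:height}
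There is a constant $C(d)$ such that $h_{\mathrm{Weil}}(f)\leq C(d)$ for every $N\geq 1$ and every PCF monic polynomial $f:\PP^N\to\PP^N$ of degree $d$ over $\overline{\QQ}$ with $f(0)=0$.
\end{corollary}

In the smallest case we obtain the following extension of the computation in \cite{ingram}.

\begin{corollary}\label{cor:quadratic}
In characteristic other than $2$, the centered monic quadratic PCF polynomials in two variables are, up to exchanging the variables,
\[(x^2+c, y^2+c'),\qquad (x^2, y^2+cx),\qquad (x^2-2y, y^2-2x),\]
where $z^2+c$ and $z^2+c'$ are PCF.
\end{corollary}

The proof of Theorem~\ref{th:main} is algebraic, and has two parts. We first show that, for each $i$, a PCF map is formally conjugate at infinity to a twisted univariate polynomial, by a conjugacy with no pole along $x_i=0$. This part draws on existing ideas. Weights at infinity and B\"ottcher coordinates in several variables are used in \cite{bj, bek, fj, ueno}, a map near infinity is treated as a non-archimedean skew product in \cite{dfr}, and our construction of the conjugacy is a formal version of Thurston's pull-back iteration~\cite{dh}.

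The second part concerns the interaction between two of the variables. Here the formal conjugacies force the post-critical curves to have a large cyclic group of symmetries. Since the derivative of $f$ has rank one along a critical curve, taking traces produces tangent vectors along the image curve, and the symmetry determines these vectors almost completely. This rules out everything but the Chebyshev maps. The argument uses the fact that $f$ is monic in an essential way, and we make no claim about regular polynomial endomorphisms with other restrictions at infinity.

In Section~\ref{sec:bottcher} we introduce formal B\"ottcher coordinates, and define what it means for a monic polynomial to be straight. Section~\ref{sec:nonarch} shows, by working over a non-archimedean field, that PCF maps are straight. In Section~\ref{sec:plane} we study straight maps of the plane, and in Section~\ref{sec:proofs} we deduce Theorem~\ref{th:main} and its corollaries.

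\section{B\"ottcher coordinates}\label{sec:bottcher}

We will use without comment the fact that $1, 2, \ldots, d$ are invertible in $k$. We write $[d]$ for the power map $(x_1^d, \ldots, x_N^d)$, and $e_1, \ldots, e_N$ for the standard basis of $\ZZ^N$. The Jacobian determinant of $f$ is $J_f$. Since the hyperplane at infinity is invariant, $f$ is PCF exactly when some non-zero polynomial vanishes on the whole forward orbit of $C_f=\{J_f=0\}\subseteq\AA^N$.

Consider formal sums of Laurent monomials in $x_1, \ldots, x_N$ having, for each $n$, only finitely many terms of total degree at least $-n$. Let $\Gcal$ be the set of tuples $(x_1U_1, \ldots, x_NU_N)$ of such sums, in which each $U_j-1$ has only terms of negative degree. This is a group under composition, with inverses found by successive approximation. Substituting an element of $\Gcal$ into a formal sum does not change its part of highest degree.

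Let $\Gcal_i\subseteq\Gcal$ be the subgroup of tuples in which no negative power of $x_i$ occurs. Note that
\begin{equation}\label{eq:translations}
\Gcal_1\cap\cdots\cap\Gcal_N\text{ is the group of translations.}
\end{equation}
By the \emph{exponents} of an element of $\Gcal$ we mean the exponent vectors occurring in the $U_j$, and by the exponents of a monic polynomial $f$ we mean those occurring in the $f_j/x_j^d$. For any submonoid $M\subseteq\ZZ^N$, the elements of $\Gcal$ with exponents in $M$ form a subgroup $\Gcal(M)$. In this subgroup, composition and inversion are compatible with reducing the $U_j$ modulo any proper monomial ideal of $k[M]$.

\begin{lemma}\label{lem:bottcher}
For any monic polynomial $f$ there is a unique $\Psi_f\in\Gcal$ with $f\circ\Psi_f=\Psi_f\circ[d]$. Its exponents lie in the monoid generated by those of $f$, and its coordinates have no constant terms if and only if $f$ is centered.
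\end{lemma}

\begin{proof}
Write $f^n_j$ for the $j$th coordinate of the $n$th iterate. The terms of $f_j^{n+1}/(f_j^n)^d-1$ have degree at most $-d^n$, so the limits $\Phi_j=\lim_n(f^n_j)^{1/d^n}$ exist, where roots are taken with the binomial series. They define an element $\Phi\in\Gcal$ with $\Phi\circ f=[d]\circ\Phi$, whose exponents lie in the stated monoid, and we take $\Psi_f=\Phi^{-1}$. The constant term in the $j$th coordinate of $\Psi_f$ is $-1/d$ times the coefficient of $x_j^{d-1}$ in $f_j$. For uniqueness, note that an element of $\Gcal$ commuting with $[d]$ satisfies $U_j\circ[d]=U_j^d$. Comparing the highest non-constant terms gives $U_j=1$.
\end{proof}

In particular $\pi_{\eta, \eta'}\in\Gcal$ is the element attached to $\mathsf{T}_{\eta, \eta'}$, which is therefore monic and centered.

Suppose that for each $i$ we are given a twist $x^{d\alpha_i}g_i(x_i/x^{\alpha_i})$, where by convention $\alpha_i=0$ if $g_i=z^d$. Let $F_i$ be obtained from $[d]$ by putting this twist in the $i$th coordinate. Then $\Psi_i=\Psi_{F_i}$ has $i$th coordinate $x^{\alpha_i}\Psi_{g_i}(x_i/x^{\alpha_i})$, and fixes the other variables. We say that a centered monic polynomial $f$ is \emph{straight}, with \emph{data} $(\alpha_i, g_i)_{i}$, if
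\begin{equation}\label{eq:straight}
\Theta_i:=\Psi_f\circ\Psi_i^{-1}\in\Gcal_i\qquad\text{for every }i.
\end{equation}
Note that $f\circ\Theta_i=\Theta_i\circ F_i$.

Let $b_i$ be the least common denominator of the entries of $\alpha_i$, and let $S_i=(x^{\alpha_i}/x_i)^{b_i}$. The entries of $\alpha_i$ have sum less than $1$, so the vectors $\alpha_i-e_i$ are linearly independent, and the $S_i$ are independent monomials.

\begin{lemma}\label{lem:straight}
Let $f$ be straight, with data $(\alpha_i, g_i)_i$.
\begin{enumerate}
\item\label{it:unique} No other straight map has the same data.
\item\label{it:monoid} If every $\Psi_i$ lies in $\Gcal(M)$, then $\Psi_f$, the $\Theta_i$, and $f$ all have exponents in $M$. In particular, the coordinates of these maps, divided by their leading monomials, are power series in $S_1, \ldots, S_N$.
\item\label{it:edge} Setting $S_l=0$ for all $l\neq i$ turns $\Psi_f$ into $\Psi_i$, and $f$ into $F_i$.
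\item\label{it:face} For any $i\neq j$, there is a straight map in the variables $x_i, x_j$ whose data consist of $g_i$, twisted by $x_j^{\alpha_{ij}}$, and $g_j$, twisted by $x_i^{\alpha_{ji}}$. Here $\alpha_{ij}$ is the $j$th entry of $\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tilde{f}$ has the same data, then $\Psi_f\circ\Psi_{\tilde{f}}^{-1}$ lies in every $\Gcal_i$ and has no constant terms. By \eqref{eq:translations} it is the identity, proving \eqref{it:unique}.

For \eqref{it:monoid}, write $\Psi_f=\Psi'+E$, where $\Psi'\in\Gcal(M)$ and $E$ collects the terms with exponents outside $M$. Then
\[\Theta_i=\Psi'\circ\Psi_i^{-1}+E\circ\Psi_i^{-1},\]
so the part of highest degree in each coordinate of $E$ occurs in every $\Theta_i$. That part has no negative powers of any variable, and has degree at most $0$. It is therefore constant, and so vanishes. This shows that $E=0$, and the claim for $f=\Psi_f\circ[d]\circ\Psi_f^{-1}$ follows.

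For a set $I$ of indices, let a superscript $I$ denote the result of setting $S_l=0$ for all $l\notin I$. This operation respects composition, and it leaves no negative powers of $x_l$ for $l\notin I$. If $I=\{i\}$, then $\Theta_i^I$ lies in every $\Gcal_l$, and so is the identity. This proves \eqref{it:edge}.

Now let $I=\{i, j\}$, so that $\Psi_f^I=\Theta_i^I\circ\Psi_i=\Theta_j^I\circ\Psi_j$. For $l\notin I$, write the $l$th coordinate of $\Psi_f^I$ as $x_l+E_l$. Both $\Psi_i$ and $\Psi_j$ fix $x_l$, so the highest part of $E_l$ occurs in both $\Theta_i^I$ and $\Theta_j^I$. As before, it follows that $E_l=0$. We may therefore set $x_l=1$ for all $l\notin I$ in the identities above. This turns $(f^I_i, f^I_j)$ into a centered monic polynomial in two variables satisfying \eqref{eq:straight}, with the data described in \eqref{it:face}.
\end{proof}

\section{A non-archimedean field at infinity}\label{sec:nonarch}

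The purpose of this section is to prove the following.

\begin{theorem}\label{th:straight}
Every centered monic PCF polynomial is straight, with data in which each $g_i$ is PCF.
\end{theorem}

There is nothing to prove when $N=1$, so let $N\geq 2$, and fix a centered monic PCF polynomial $f$ and an index $i$. If $f_i=x_i^d$, then every exponent of $f$ has non-negative $i$th entry. Hence $\Psi_f\in\Gcal_i$, and we may take $F_i=[d]$. From now on we assume that $f_i\neq x_i^d$. We write $x$ for $x_i$, and $y$ for the tuple of the other variables.

Give the variables real weights which are linearly independent over $\QQ$, and so close to $1$ that every monomial of degree less than $d$ has smaller weight than every $x_j^d$. To each monomial $x^ny^m\neq x^d$ occurring in $f_i$ attach the vector $m/(d-n)$, and let $\alpha$ be the one of largest weight among these vectors. The sum of $x^d$ and the terms of $f_i$ to which $\alpha$ is attached is a twist $y^{d\alpha}g(x/y^\alpha)$, with $g$ centered and $g\neq z^d$. We will prove \eqref{eq:straight} for this twist.

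For a $k$-algebra $A$, let $\Lambda(A)$ be the ring of series $\sum a_my^m$, with $a_m\in A$ and $m\in\ZZ[1/d!]^{N-1}$, which have finitely many terms above any given weight. Let $v$ be the negative of the largest weight occurring. Then $K=\Lambda(k)$ is a complete valued field, whose valuation ring we call $\Ocal$. Its residue field is $k$ and its value group is divisible by $d!$, so every polynomial of degree at most $d$ splits over $K$. The ring $\Lambda(k[z])$ is the Tate algebra in one variable over $K$, and Weierstrass preparation applies to it.

Embed $k[x, y]$ in $\Lambda(k[z])$ by setting $x=zy^\alpha$. By the choice of $\alpha$, and because $y^\alpha$ has smaller weight than $x$, we have
\[f_i=y^{d\alpha}(g(z)+\cdots)\qquad\text{and}\qquad f_j=y_j^d(1+\cdots)\quad(j\neq i),\]
where the omitted terms have positive valuation. Hence $f^*$ extends, by the binomial series, to a continuous endomorphism of $\Lambda(k[z])$ which multiplies valuations by $d$. The limits
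\[t_j=\lim_{n\to\infty}\big((f^*)^ny_j\big)^{1/d^n}=y_j(1+\cdots)\]
exist, and every element of $\Lambda(k[z])$ can be re-expanded uniquely as a series in $t$. From now on we write all series in terms of $t$, so that
\[f^*t_j=t_j^d\qquad\text{and}\qquad f^*z=P(t, z)=g(z)+\cdots.\]
By the chain rule, $J_f$ is a unit times $P_z=\partial P/\partial z$.

For $\gamma\in\Ocal$, let $\bar{\gamma}\in k$ be its reduction, and let $\iota(\gamma)\in\AA^N(K)$ be the point obtained by evaluating $x$ and $y$ at $z=\gamma$. Define $\mathbf{f}(\gamma)\in\Ocal$ by
\[\mathbf{f}(\gamma)(t^d)=P(t, \gamma(t)).\]
Then $\mathbf{f}(\gamma)$ reduces to $g(\bar{\gamma})$, and $f(\iota(\gamma))$ is the image of $\iota(\mathbf{f}(\gamma))$ under the automorphism $t\mapsto t^d$ of $K$. The series $P_z$ has $d-1$ roots in $\Ocal$, counted with multiplicity, and they reduce to the roots of $g'$. Let $\Pcal\subseteq\Ocal$ consist of these roots and all of their forward images under $\mathbf{f}$. A non-zero polynomial vanishing on the forward orbit of $C_f$ gives a non-zero element of the Tate algebra vanishing on $\Pcal$. So $\Pcal$ is finite, and in particular $g$ is PCF.

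\begin{lemma}\label{lem:injective}
Distinct points of $\Pcal$ have distinct reductions.
\end{lemma}

\begin{proof}
For $a\in k$, let $\rho(a)>0$ be the least value of $v(\gamma-\gamma')$ for $\gamma, \gamma'\in\Pcal$ reducing to $a$, with $\rho(a)=\infty$ if there are not two such points. Let $e$ be the local degree of $g$ at $a$. We claim that
\begin{equation}\label{eq:rho}
\rho(g(a))\leq\frac{e}{d}\rho(a).
\end{equation}
Suppose that $\rho(a)<\infty$ is attained by $\gamma, \gamma'$. Put $\lambda=\gamma'-\gamma$, and
\[Q(w)=\lambda^{-e}\big(P(t, \gamma+\lambda w)-P(t, \gamma)\big).\]
In the coordinate $w$, the points of $\Pcal$ reducing to $a$ form a subset $W\subseteq\Ocal$. It contains $0$, $1$, and the $e-1$ roots $w_n$ of $P_z$ in this residue class. We have $Q'=U\prod(w-w_n)$, where $U$ has non-zero constant reduction. The coefficients of $Q$ in degrees greater than $e$ have positive valuation, and so $Q$ reduces to a polynomial $\bar{Q}$ of degree $e$, all of whose critical points lie in the reduction $\overline{W}$.

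A polynomial of degree $e\leq d$ which vanishes at all of its critical points has only one root. Since $0, 1\in\overline{W}$, it follows that $\bar{Q}$ does not vanish identically on $\overline{W}$. So some $\gamma''\in\Pcal$ reducing to $a$ has $v(P(t, \gamma'')-P(t, \gamma))=e\rho(a)$, which proves \eqref{eq:rho}.

The set on which $\rho<\infty$ is finite and, by \eqref{eq:rho}, forward invariant under $g$. If it is non-empty then it contains a cycle, and \eqref{eq:rho} forces $e=d$ at every point of this cycle. But $g$ has at most one finite point of local degree $d$, so then $g=(z-a)^d+a$. This is impossible, since $g$ is centered and $g\neq z^d$.
\end{proof}

\begin{lemma}\label{lem:pullback}
There is a unique $\Theta\in\Lambda\big(k((1/Z))\big)$ with $v(\Theta-Z)>0$ and
\begin{equation}\label{eq:conj}
P(t, \Theta(t, Z))=\Theta(t^d, g(Z)).
\end{equation}
All of its coefficients lie in $k[Z]$.
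\end{lemma}

\begin{proof}
Let $0<\epsilon\leq v(P-g)$, and let $\mathcal{B}$ be the complete metric space of those $\Theta$ with $v(\Theta-Z)\geq\epsilon$. The operator
\[\mathcal{T}(\Theta)=\Theta-\frac{P(t, \Theta)-\Theta(t^d, g(Z))}{g'(Z)}\]
maps $\mathcal{B}$ to itself. For $\Theta, \Theta'\in\mathcal{B}$, the divided difference of $P$ at $\Theta, \Theta'$ differs from $g'(Z)$ by a series of valuation at least $\epsilon$, while $t\mapsto t^d$ multiplies valuations by $d$. Hence
\[v(\mathcal{T}(\Theta)-\mathcal{T}(\Theta'))\geq v(\Theta-\Theta')+\epsilon,\]
and $\mathcal{T}$ has a unique fixed point. Since $\epsilon$ may be arbitrarily small, this proves the first claim.

Let $\mathcal{B}'$ be the closed subset of those $\Theta\in\mathcal{B}$ which have coefficients in $k[Z]$, and satisfy $\Theta(t, \bar{\gamma})=\gamma$ for all $\gamma\in\Pcal$. By Lemma~\ref{lem:injective} and Lagrange interpolation, $\mathcal{B}'$ is non-empty when $\epsilon$ is small. It now suffices to show that $\mathcal{T}(\mathcal{B}')\subseteq\mathcal{B}'$.

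Take $\Theta\in\mathcal{B}'$ and $\gamma\in\Pcal$, and let $e$ be the local degree of $g$ at $\bar{\gamma}$. By Lemma~\ref{lem:injective}, all $e-1$ roots of $P_z$ in this residue class are equal to $\gamma$, and so $(z-\gamma)^e$ divides $P(t, z)-P(t, \gamma)$. Also $\Theta(t^d, g(\bar{\gamma}))=P(t, \gamma)$, because $\mathbf{f}(\gamma)\in\Pcal$. Both sides of \eqref{eq:conj} are therefore congruent to $P(t, \gamma)$ modulo $(Z-\bar{\gamma})^e$. Every root of $g'$ has the form $\bar{\gamma}$, so each coefficient of the difference of the two sides is divisible by $g'(Z)\prod_{\gamma\in\Pcal}(Z-\bar{\gamma})$. Thus $\mathcal{T}(\Theta)\in\mathcal{B}'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:straight}]
We must show that $\Theta_i=\Psi_f\circ\Psi_i^{-1}$ has no negative powers of $x$. Substitute $x=Zt^\alpha$ and $y=t$ into $\Theta_i$. Under this substitution, each non-constant monomial of $f_j/x_j^d$ acquires positive valuation, except for those belonging to $F_i$, which become negative powers of $Z$. By Lemma~\ref{lem:bottcher}, we obtain a point with coordinates in $\Lambda(k((1/Z)))$. Discarding the monomials of positive valuation turns $f$ into $F_i$, hence $\Psi_f$ into $\Psi_i$, and hence $\Theta_i$ into the identity.

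We may therefore evaluate the functions $t_j$ and $z$ at this point, obtaining series $t_j(1+\epsilon_j)$ and $\Theta$ with $v(\epsilon_j)>0$ and $v(\Theta-Z)>0$. The relation $f\circ\Theta_i=\Theta_i\circ F_i$ gives $(1+\epsilon_j)^d=1+\epsilon_j(t^d, g(Z))$, and comparing valuations shows that $\epsilon_j=0$. The same relation then gives \eqref{eq:conj}, so the coefficients of $\Theta$ are polynomials in $Z$ by Lemma~\ref{lem:pullback}. Finally, the coordinates of $\Theta_i$ are recovered by evaluating $x, y\in\Lambda(k[z])$ at $z=\Theta$. They contain no negative powers of $Z$, that is, of $x$.
\end{proof}

\section{Straight maps of the plane}\label{sec:plane}

In this section $f$ is a straight map in two variables $x, y$, with
\[F_1=\big(y^{d\alpha}g(x/y^\alpha),\ y^d\big)\qquad\text{and}\qquad F_2=\big(x^d,\ x^{d\beta}h(y/x^\beta)\big).\]
We assume that neither $g$ nor $h$ is $z^d$, but we do not need to assume that $f$ is PCF.

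\begin{theorem}\label{th:plane}
Either $\alpha=\beta=0$, or else $\alpha=\beta=\frac{1}{2}$ and
\[\Psi_g(z)=z+\frac{\eta}{z},\qquad\Psi_h(z)=z+\frac{\eta'}{z}\]
for some $(d-1)$th roots of unity $\eta, \eta'$.
\end{theorem}

Write $\alpha=a/b$ and $\beta=a'/b'$ in lowest terms, so that $0\leq a<b\leq d$ and $0\leq a'<b'\leq d$. Put $S=y^a/x^b$ and $T=x^{a'}/y^{b'}$. Then $\Psi_1=(x\phi(S), y)$ and $\Psi_2=(x, y\chi(T))$, where
\[\phi=1+\sum_{n\geq 1}A_nS^n\qquad\text{and}\qquad\chi=1+\sum_{n\geq 1}B_nT^n.\]
Let $i$ and $j$ be least with $A_i\neq 0$ and $B_j\neq 0$. We have $g=z^d-dA_iz^{d-ib}+\cdots$, so $i\leq d$, and likewise $j\leq d$. Writing $\Psi=\Psi_f$, we have
\begin{equation}\label{eq:factor}
\Psi=\Theta_1\circ\Psi_1=\Theta_2\circ\Psi_2.
\end{equation}
By Lemma~\ref{lem:straight}, each of these maps has the form $(xU, yV)$ with $U, V\in k[[S, T]]$, and congruences will refer to $U$ and $V$. By the same lemma, in every monomial which occurs, the exponent of $S$ is $0$ or at least $i$, and the exponent of $T$ is $0$ or at least $j$. Moreover
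\begin{equation}\label{eq:edges}
\Psi\equiv\Theta_2\equiv\Psi_1\pmod{T}\qquad\text{and}\qquad\Psi\equiv\Theta_1\equiv\Psi_2\pmod{S}.
\end{equation}
Everything below may also be applied with the roles of $x$ and $y$ exchanged.

\begin{lemma}\label{lem:oneway}
If $\alpha=0$, then $\beta=0$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=0<\beta$, so that $S=1/x$ and $b'\geq 2$. As $\Theta_2$ has no negative powers of $y$, it does not involve $T$, and so $\Theta_2=\Psi_1$ by \eqref{eq:edges}. The second coordinate of $\Psi$ is then $y\chi(T)$, in which the coefficient of $y^{1-jb'}$ is $B_jx^{ja'}$. On the other hand, $\Psi=\Theta_1\circ\Psi_1$ shows that this coefficient is a polynomial in $\Psi_g(x)$. So $H(\Psi_g(x))=x^{ja'}$ for some non-constant polynomial $H$, and hence $H\circ g=H^d$.

If $H$ has $r$ distinct roots, then $H\circ g$ has at least $dr-(d-1)$, and so $r=1$. It follows that $g=(z-c)^d+c$ for some $c$, which we have excluded.
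\end{proof}

For the rest of the section we assume that $\alpha, \beta>0$, so that $b, b'\geq 2$. Set
\[\Delta=bb'-aa'\geq b+b'-1>\max\{b, b'\}.\]
Let $\tau$ be a new variable, let $\theta=\tau^{-\Delta}$, and define
\begin{align*}
L_1(z, \tau)&=\Theta_1(z\tau^a, \tau^b)=\big(\tau^a(z+O(\theta)),\ \tau^b(1+O(\theta))\big),\\
L_2(w, \tau)&=\Theta_2(\tau^{b'}, w\tau^{a'})=\big(\tau^{b'}(1+O(\theta)),\ \tau^{a'}(w+O(\theta))\big).
\end{align*}
The first substitution sends $(S, T)$ to $(z^{-b}, z^{a'}\theta)$, and the second sends it to $(w^a\theta, w^{-b'})$. By straightness, the error terms lie in $\theta k[z][[\theta]]$ and $\theta k[w][[\theta]]$, respectively. We have
\begin{equation}\label{eq:leaves}
f(L_1(z, \tau))=L_1(g(z), \tau^d)\qquad\text{and}\qquad f(L_2(w, \tau))=L_2(h(w), \tau^d).
\end{equation}

For $z\in k$, the series $L_1(z, \tau)$ is a formal branch at infinity. If it lies on an irreducible curve, it defines a place of that curve, which we say is of the \emph{first kind}. This place determines, and is determined by, $z^b$; replacing $z$ by another $b$th root of $z^b$ amounts to multiplying $\tau$ by a root of unity. If $z\neq 0$, the completion of the function field is $k((1/\tau))$, since $\gcd(a, b)=1$. If $z=0$, the completion is $k((1/\tau^b))$, and we call the place \emph{special}. Places of the \emph{second kind} are defined in the same way, using $L_2$.

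\begin{lemma}\label{lem:places}
The places at infinity on the components of $C_f$ are those given by $L_1(z, \tau)$ with $g'(z)=0$, and by $L_2(w, \tau)$ with $h'(w)=0$. If $C$ is such a component and $D=f^n(C)$, with $n\geq 1$, then $[k(C):k(D)]$ is non-zero in $k$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:leaves} shows that $J_f\circ L_1$ is the product of $g'(z)$, a power of $\tau$, and a unit of $k[z][[\theta]]$. So the branches listed do lie on $C_f$.

Conversely, take a place at infinity on $C$, and suppose without loss of generality that $|x|\leq|y|$ there. Then $|y|>1$ and $|T|<1$. Since $J_f/(xy)^{d-1}$ is a polynomial in $S$ and $T$ with constant term $d^2$, we cannot also have $|S|<1$, and so $|x|\leq|y|^\alpha$. After adjoining a $b$th root of $y$, we can therefore solve $(x, y)=L_1(z, \tau)$ by successive approximation, with $|z|\leq 1<|\tau|$. Then $g'(z)=0$, and in particular $z\in k$.

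By \eqref{eq:leaves}, $f^n$ sends this place to the place of $D$ given by $g^n(z)$, with parameter $\tau^{d^n}$. We sum the local degrees over the latter place. The result is $rd^n$ if the place is special, and $rd^n/b$ if it is not, where $r$ is the number of distinct roots of $g'$ which give places of $C$ above it. As $1\leq r<d$, the degree is non-zero in $k$.
\end{proof}

At a place of either kind, on a curve other than a coordinate axis, $S$ and $T$ are non-zero Laurent series in $\theta$. We write a dot for the operator $\theta\, d/d\theta$. The vector $(\dot{S}/S, \dot{T}/T)$ is non-zero. Indeed, at a place of the first kind we have $S^{a'}T^b=y^{-\Delta}=\theta^b(1+O(\theta))$, and similarly at a place of the second kind. The next lemma is the key step.

\begin{lemma}\label{lem:trace}
Let $C$ be a component of $C_f$, let $n\geq 1$, and suppose that $D=f^n(C)$ is not a coordinate axis. Then we may write $x=X_1+X_2$ and $y=Y_1+Y_2$, with all four summands regular on the normalization of the affine curve $D$, in such a way that
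\begin{enumerate}
\item $X_2=O(\tau^{a-\Delta})$ and $Y_2=O(\tau^{b-\Delta})$ at places of the first kind;
\item $X_1=O(\tau^{b'-\Delta})$ and $Y_1=O(\tau^{a'-\Delta})$ at places of the second kind;
\item at every place at infinity, both $(bX_2, a'X_1)$ and $(aY_2, b'Y_1)$ are multiples of $(\dot{S}/S, \dot{T}/T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it is enough to construct $X_1$ and $X_2$. Put $\delta=d^n$ and $f^n=(R_1, R_2)$.

We begin with an averaging operator. Let $\Gamma$ be the group of diagonal linear maps which fix $S$ and $T$. It consists of the maps $(\zeta^ax, \zeta^by)$ with $\zeta^\Delta=1$, and equally of the maps $(\zeta^{b'}x, \zeta^{a'}y)$ with $\zeta^\Delta=1$. So $\Gamma$ acts on each of our formal branches by $\tau\mapsto\zeta\tau$. In particular, it preserves $D$ and fixes every place of $D$ at infinity. Its order is non-zero in $k$, and by Lemma~\ref{lem:places} we may define
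\[E(u)=\frac{1}{[k(C):k(D)]\,\#\Gamma}\sum_{\gamma\in\Gamma}\gamma^*\Tr_{k(C)/k(D)}(u)\qquad(u\in k(C)).\]
Note that $E(1)=1$.

If $u$ is a series in $\theta$ at every place of $C$ at infinity, then $E(u)$ is a series in $\theta$ at every place of $D$ at infinity. To see this, note that each local trace, up to a scalar, retains certain terms whose exponent in $\tau$ is divisible by $\delta$, and that the parameter on $D$ is $\tau^\delta$. In characteristic $p$, the exponents in the new parameter are still divisible by the $p$-part of $\Delta$. Averaging over $\Gamma$ then leaves only the exponents divisible by $\Delta$.

Now let $G\in x^\delta k[S, T]$ be a polynomial in $x$ and $y$. We have $x\Tr(G/R_1)=\Tr(G)$, so $xE(G/R_1)$ is regular on the normalization of $D$. At a place of the first kind it lies in $\tau^ak((\theta))$. Traces do not increase absolute values, and so
\begin{equation}\label{eq:gain}
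G=o(\tau^{a\delta})\text{ on }C\quad\Longrightarrow\quad xE(G/R_1)=O(\tau^{a-\Delta})\text{ on }D,
\end{equation}
where each side refers to all places of the first kind. The same holds at places of the second kind, with $b'$ in place of $a$. It also holds for $yE(G/R_2)$ when $G\in y^\delta k[S, T]$, with $b$ or $a'$ in place of $a$, according to the kind of place.

Let $\partial$ be the derivation of $k(S, T)$ with $\partial S=S$ and $\partial T=0$, and consider the polynomials
\[G_1=x^\delta\,\partial(R_1/x^\delta)\qquad\text{and}\qquad G_2=y^\delta\,\partial(R_2/y^\delta).\]
Every term of $G_1/x^\delta$ and $G_2/y^\delta$ is divisible by $S$, so at places of the second kind we have $G_1=o(\tau^{b'\delta})$ and $G_2=o(\tau^{a'\delta})$. Modulo $T$, the map $f^n$ agrees with $F_1^n$. Writing $z=x/y^\alpha$, so that $S=z^{-b}$, we find that modulo $T$
\[R_1-\frac{b}{\delta}G_1\equiv\frac{1}{\delta}y^{\delta\alpha}z\,(g^n)'(z)\qquad\text{and}\qquad G_2\equiv 0.\]
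At a place of the first kind on $C$, the function $z$ tends to a root of $g'$. So at such places $R_1-\frac{b}{\delta}G_1=o(\tau^{a\delta})$ and $G_2=o(\tau^{b\delta})$.

Set $X_1=\frac{b}{\delta}xE(G_1/R_1)$ and $X_2=x-X_1$. The first two claims follow from \eqref{eq:gain}. It also follows that the regular function $yE(G_2/R_2)$ vanishes at every place at infinity, because $\Delta>\max\{b, a'\}$. Hence
\begin{equation}\label{eq:vanish}
E(G_2/R_2)=0.
\end{equation}

For the third claim, consider the vector
\begin{equation}\label{eq:vector}
\left(\frac{\partial(S\circ f^n)}{S\circ f^n},\ \frac{\partial(T\circ f^n)}{T\circ f^n}\right)=\left(\delta-b\frac{G_1}{R_1}+a\frac{G_2}{R_2},\ a'\frac{G_1}{R_1}-b'\frac{G_2}{R_2}\right).
\end{equation}
We examine it at a place of the first kind, the other case being similar. Write $L_1=(\tau^aU, \tau^bV)$. Then $z_*=UV^{-a/b}$ and $\theta_*=\theta V^{-\Delta/b}$ are new coordinates for $k[z][[\theta]]$, with $S\circ L_1=z_*^{-b}$ and $T\circ L_1=z_*^{a'}\theta_*$. In these coordinates $\partial$ is a constant linear combination of $z_*\frac{\partial}{\partial z_*}$ and $\theta_*\frac{\partial}{\partial\theta_*}$. It is therefore induced by a derivation
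\[\lambda\frac{\partial}{\partial z}+\mu\,\theta\frac{\partial}{\partial\theta},\qquad\lambda, \mu\in k[z][[\theta]].\]
Now $f^n$ acts by $(z, \theta)\mapsto(g^n(z), \theta^\delta)$, and $(g^n)'(z)=0$ at our place. By the chain rule, \eqref{eq:vector} is $\delta\mu$ times the vector $(\dot{S}/S, \dot{T}/T)$ at the image place on $D$.

The entries of the latter vector lie in the completion of $k(D)$ and are fixed by $\Gamma$, so the proportionality survives the application of $E$. By \eqref{eq:vanish}, applying $E$ to \eqref{eq:vector} gives $\frac{\delta}{bx}(bX_2, a'X_1)$.
\end{proof}

\begin{lemma}\label{lem:twokinds}
Suppose that a component $C$ of $C_f$ has places of both kinds. Then at every place of the second kind on $f(C)$ we have, exactly,
\[L_2(w, \tau)=\big(\tau^{b'}(1+c_1\theta),\ \tau^{a'}(w+c_2\theta)\big),\]
where $w, c_1, c_2\in k^*$ and $c_2=\alpha\beta c_1w$.
\end{lemma}

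\begin{proof}
For every $n\geq 1$ the curve $D_n=f^n(C)$ has places of both kinds, so it is not an axis, and Lemma~\ref{lem:trace} applies. The third claim of that lemma gives
\begin{equation}\label{eq:parallel}
X_2Y_1=\alpha\beta X_1Y_2.
\end{equation}
Since $X_2$ and $Y_1$ have poles, none of the four functions is zero.

Let $m$ and $m'$ be the numbers of places of the first and second kind on $D_n$, where a special place counts as $1/b$ or $1/b'$, respectively. Comparing zeros and poles of $X_1$, and then of $Y_2$, we obtain
\[am\geq(\Delta-b')m'\qquad\text{and}\qquad a'm'\geq(\Delta-b)m.\]
But $\Delta-b'\geq b-1\geq a$ and $\Delta-b\geq b'-1\geq a'$, so all of these inequalities are equalities. Thus $m=m'$, $a=b-1$, $a'=b'-1$, and $\Delta=b+b'-1$. Moreover, $X_1$ and $Y_2$ have no affine zeros, and have exactly the orders at infinity used in the count. In particular $X_1$ has the exact order of $\tau^a$ at places of the first kind, so none of these is special, and the same goes for the second kind.

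Let $\mathfrak{d}$ be the sum of the places of the first kind, minus the sum of those of the second. The divisors of $X_1$ and $Y_2$ are $-a\mathfrak{d}$ and $a'\mathfrak{d}$. The same count shows that those of $Y_1$ and $X_2$ are $-b\mathfrak{d}$ and $b'\mathfrak{d}$. So $\sigma_n=X_1/Y_1$ has divisor $\mathfrak{d}$, and each of the four functions is a constant times a power of $\sigma_n$.

Comparing divisors on $D_1$, we see that $\sigma_n\circ f^{n-1}$ is a constant multiple of $\sigma_1^{\delta}$, where $\delta=d^{n-1}$. At a place of the second kind write $\sigma_1=c\tau(1+\epsilon)$, with $\epsilon=O(1/\tau)$. Then $(1+\epsilon)^\delta=1+O(\tau^{-\delta})$ for every $n$, and so $\epsilon=0$. Hence $X_1, X_2, Y_1, Y_2$ are monomials in $\tau$ on $D_1$, which gives the stated form of $L_2$. The relation between the constants is \eqref{eq:parallel}.
\end{proof}

It remains to compare these conclusions with the first few terms of \eqref{eq:factor}.

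\begin{lemma}\label{lem:diagonal}
We have $i=j=1$, $b=b'$, and $a=a'=b-1$. Furthermore, some component of $C_f$ has places of both kinds.
\end{lemma}

\begin{proof}
By symmetry we may assume that $ib\leq jb'$. Suppose first that $ia-jb'\leq-2$. For $n\geq j$, the monomial $S^iT^n$ has degree at most $-2$ in $y$, and so cannot occur in $\Theta_2$. With \eqref{eq:edges}, this gives $\Theta_2\equiv(x(1+A_iS^i), y)$ modulo $S^{i+1}$. In other words,
\begin{equation}\label{eq:firstcolumn}
L_2(w, \tau)=\Big(\tau^{b'}\big(1+A_iw^{ia}\theta^i+O(\theta^{i+1})\big),\ \tau^{a'}\big(w+O(\theta^{i+1})\big)\Big).
\end{equation}

Since $h$ is centered and $h\neq z^d$, it has a critical value $w\neq 0$. By Lemma~\ref{lem:places}, the branch $L_2(w, \tau)$ lies on $f(C)$ for some component $C$ of $C_f$, and $f(C)$ is not an axis. The second coordinate of \eqref{eq:firstcolumn} has no term linear in $\theta$, so by Lemma~\ref{lem:twokinds} all places of $C$ at infinity are of the second kind. In Lemma~\ref{lem:trace}, the function $X_1$ then vanishes at every place at infinity. Hence $X_1=0$ and $X_2=x$, and so $\dot{T}=0$. But \eqref{eq:firstcolumn} gives
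\[\dot{T}/T=ia'A_iw^{ia}\theta^i+O(\theta^{i+1})\neq 0,\]
a contradiction.

It follows that $ib\leq jb'\leq ia+1$, whence $i=1$, $a=b-1$, and $ib=jb'$. The last equality allows us to exchange $x$ and $y$ and repeat the argument, which gives $j=1$ and $a'=b'-1$. This proves the first claim.

Now $S$ and $T$ have degree $-1$, and $ST=1/xy$. Since $f$ is a polynomial, modulo $(S^2, T^2)$ we have $f=(x^d(1+\lambda S), y^d(1+\mu T))$, where $\lambda=-dA_1$ and $\mu=-dB_1$. With the same modulus,
\begin{equation}\label{eq:jacobian}
\frac{J_f}{d^2(xy)^{d-1}}\equiv(1+\lambda'S)(1+\mu'T)-a^2A_1B_1ST,
\end{equation}
where $\lambda'=(d-b)\lambda/d$ and $\mu'=(d-b)\mu/d$.

If no component of $C_f$ had places of both kinds, then the leading form of every factor of $J_f$ would be a power of $x$ or a power of $y$. We could then write $J_f=d^2J_1J_2$, where the polynomials $J_1$ and $J_2$ have leading forms $x^{d-1}$ and $y^{d-1}$. Now $J_1/x^{d-1}$ has no negative powers of $y$, and $J_2/y^{d-1}$ has no negative powers of $x$. Their parts of degree $-1$ would therefore be $\lambda'S$ and $\mu'T$, and the coefficient of $1/xy$ in their product would be $\lambda'\mu'$. This contradicts \eqref{eq:jacobian}.
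\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
By Lemmas~\ref{lem:oneway} and~\ref{lem:diagonal}, we may assume that $a=a'=b-1\geq 1$ and $b=b'$. By Lemmas~\ref{lem:twokinds} and~\ref{lem:diagonal}, there is a $w\neq 0$ such that
\begin{equation}\label{eq:exact}
L_2(w, \tau)\text{ has no terms in }\theta^n\text{ for any }n\geq 2,
\end{equation}
and likewise for $L_1$. Recall that the terms in $\theta^n$ of $L_2$ come from the terms in $S^n$ of $\Theta_2$. Note also that $\Psi_1$ sends $(S, T)$ to $(S\phi^{-b}, T\phi^a)$, while $\Psi_2$ sends it to $(S\chi^a, T\chi^{-b})$.

Since $\Theta_1$ has no negative powers of $x$, it follows from \eqref{eq:edges} that $\Theta_1\equiv(x(1+cST), y(1+B_1T))$ modulo $T^2$, for some $c\in k$. Hence
\begin{equation}\label{eq:modT2}
\Psi\equiv\big(x(\phi+cST),\ y(1+B_1T\phi^a)\big)\pmod{T^2}.
\end{equation}
Similarly, for some $c', \lambda, \mu\in k$,
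\[\Theta_2\equiv\Big(x\big(1+A_1S+(A_2+\lambda T)S^2\big),\ y\big(1+c'ST+\mu S^2T\big)\Big)\pmod{S^3}.\]
Comparing the coefficients of $ST$ in \eqref{eq:factor} gives $c=c'=aA_1B_1$. So in Lemma~\ref{lem:twokinds} we have $c_1=A_1w^a$ and $c_2=aA_1B_1$, and therefore
\begin{equation}\label{eq:w}
w^b=b^2B_1/a.
\end{equation}

We next show that $a=1$. By \eqref{eq:exact} we have $\mu=0$ and $A_2+\lambda w^{-b}=0$. The coefficient of $S^2$ in $\Psi=\Theta_2\circ\Psi_2$ is thus
\begin{equation}\label{eq:S2}
\big(x(A_2\chi^{2a}+\lambda T\chi^{a-1}),\ 0\big).
\end{equation}
Comparing this with \eqref{eq:modT2}, we see that $\lambda=-2aA_2B_1$, and that $\phi^a$ has no term in $S^2$. The latter means that $2A_2=(1-a)A_1^2$.

By symmetry, neither $\chi^a$ nor the first coordinate of $\Psi$ has a term in $T^2$. Taking the coefficient of $T^2$ in \eqref{eq:S2} now gives
\[0=A_2B_1^2\big(a^2-2a(a-1)\big)=A_2B_1^2\,a(2-a).\]
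If $a>1$, then $A_2\neq 0$, and so $a=2$ and $b=3$. But then $A_2+\lambda w^{-b}=0$ gives $w^3=4B_1$, while \eqref{eq:w} gives $w^3=9B_1/2$. As $B_1\neq 0$, this is impossible.

So $\alpha=\beta=\frac{1}{2}$. Put $\eta=A_1$ and $\eta'=B_1$, so that $w^2=4\eta'$. The map \eqref{eq:pi} factors as
\begin{equation}\label{eq:pifactor}
\begin{aligned}
\pi_{\eta, \eta'}&=\left(x+\frac{\eta\eta'}{y},\ y+\frac{\eta'x}{y}\right)\circ\big(x(1+\eta S),\ y\big)\\
&=\left(x+\frac{\eta y}{x},\ y+\frac{\eta\eta'}{x}\right)\circ\big(x,\ y(1+\eta'T)\big),
\end{aligned}
\end{equation}
where the left-hand factors lie in $\Gcal_1$ and $\Gcal_2$, respectively.

Suppose that $A_n$ or $B_n$ is non-zero for some $n\geq 2$. Take $n$ least, and assume by symmetry that $A_n\neq 0$. Modulo $(S^n, T^n)$, the factorizations \eqref{eq:factor} and \eqref{eq:pifactor} show that $\Psi\circ\pi_{\eta, \eta'}^{-1}$ has no negative powers of $x$ or $y$, and so is the identity. Hence the first coordinate of $\Theta_1$ is $x(1+\eta\eta'ST)$ modulo $(S^n, T^n)$. A term $xS^mT^l$ of $\Theta_1$ has $2m\leq l+1$, so this congruence in fact holds modulo $T^n$. It follows that the coefficient of $S^n$ in the first coordinate of $\Psi$ is $x(A_n+O(T^n))$.

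Write the term in $\theta^n$ of the first coordinate of $L_2(W, \tau)$ as $\tau^2\theta^nQ(W)$, where $Q$ is a polynomial. Since $\Psi=\Theta_2\circ\Psi_2$, what we have just shown reads $Q(\Psi_h(\zeta))=A_n\zeta^n+O(\zeta^{-n})$. Thus $Q$ has degree $n$, and as $\Psi_h(\zeta)=\zeta+\eta'/\zeta+O(\zeta^{1-2n})$, we also have $Q(\zeta+\eta'/\zeta)=A_n\zeta^n+O(\zeta^{-n})$. The left side is invariant under $\zeta\mapsto\eta'/\zeta$, and so
\[Q(\zeta+\eta'/\zeta)=A_n\big(\zeta^n+(\eta'/\zeta)^n\big).\]
Setting $\zeta=w/2$ gives $Q(w)=2A_n(w/2)^n\neq 0$, contrary to \eqref{eq:exact}.

We conclude that $\Psi_g=z+\eta/z$ and $\Psi_h=z+\eta'/z$. Finally, $g(z+\eta/z)=z^d+\eta/z^d$ must be invariant under $z\mapsto\eta/z$, so $\eta^{d-1}=1$, and likewise for $\eta'$.
\end{proof}

\section{The classification}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ be PCF. By Theorem~\ref{th:straight} it is straight, with data $(\alpha_i, g_i)_i$ in which every $g_i$ is PCF. Let $I$ be the set of indices with $g_i\neq z^d$.

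Suppose that $i, j\in I$ and $\alpha_{ij}>0$. By Lemma~\ref{lem:straight}\eqref{it:face} and Theorem~\ref{th:plane} we have $\alpha_{ij}=\alpha_{ji}=\frac{1}{2}$, $\Psi_{g_i}=z+\eta/z$, and $\Psi_{g_j}=z+\eta'/z$, for some $(d-1)$th roots of unity $\eta, \eta'$. In particular $z^{d-2}$ occurs in $g_i$, so $2\alpha_i$ is integral. Its entries have sum less than $2$, and hence $\alpha_i=e_j/2$. In the same way $\alpha_j=e_i/2$. Thus $I$ consists of disjoint pairs of this sort, together with indices $i$ for which $x^{\alpha_i}$ involves only variables with indices outside $I$.

Define $\tilde{f}$ to be $\mathsf{T}_{\eta, \eta'}$ on each such pair, and let $\tilde{f}_i=x^{d\alpha_i}g_i(x_i/x^{\alpha_i})$ for every other $i$. Then $\tilde{f}$ has the form described in the theorem. The map $\Psi_{\tilde{f}}$ is given by $\pi_{\eta, \eta'}$ on each pair, and by $x^{\alpha_i}\Psi_{g_i}(x_i/x^{\alpha_i})$ in the other coordinates. We have $\Psi_{\tilde{f}}\circ\Psi_i^{-1}\in\Gcal_i$ for all $i$: this is \eqref{eq:pifactor} if $i$ belongs to a pair, and is immediate otherwise. So $\tilde{f}$ is straight with the same data as $f$, and $f=\tilde{f}$ by Lemma~\ref{lem:straight}\eqref{it:unique}.

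Conversely, let $f$ have the stated form. Its Jacobian matrix is block triangular, so we may treat the blocks one at a time. A variable of type \eqref{it:power} contributes the invariant hyperplane $x_i=0$ to $C_f$. A variable of type \eqref{it:twist} contributes components of the hypersurfaces
\[V_c=\{x_i^{b_i}=c^{b_i}x^{b_i\alpha_i}\}\]
with $g_i'(c)=0$. These have finite orbits, because $f(V_c)\subseteq V_{g_i(c)}$ for all $c$. For a pair of type \eqref{it:cheb}, the map $\pi_{\eta, \eta'}:\mathbb{G}_{\mathrm{m}}^2\to\AA^2$ is finite and separable, and $\mathsf{T}_{\eta, \eta'}^n\circ\pi_{\eta, \eta'}=\pi_{\eta, \eta'}\circ[d^n]$. As $[d^n]$ is \'etale on $\mathbb{G}_{\mathrm{m}}^2$, the critical values of every iterate lie on the branch curve of $\pi_{\eta, \eta'}$. Hence $f$ is PCF.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
In Theorem~\ref{th:main} there are only finitely many choices for the partition, the twisting monomials, and the roots of unity. Fix these, and let the $g_i$ range over all centered monic polynomials for which the twists are defined. We obtain an affine subspace of dimension at most $N(d-1)$, and the PCF locus is contained in the union of these subspaces.

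Over $\overline{\FF}_p$ every univariate polynomial is PCF, so the PCF locus is equal to this union. In particular, the PCF polynomials are Zariski dense among centered monic univariate polynomials in characteristic $p$. They are also dense in characteristic $0$, by \cite[Proposition~2.6]{bd}. So in all cases the closure of the PCF locus contains the $N(d-1)$-dimensional space of products $(g_1(x_1), \ldots, g_N(x_N))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
Call a collection of algebraic numbers \emph{bounded} if, for each place $v$ of $\QQ$, their absolute values at all places above $v$ are at most a constant $c_v(d)$, with $c_v(d)=1$ for all but finitely many $v$. The coefficients of centered monic univariate PCF polynomials of degree $d$ are bounded. This is the case $N=1$ of the local estimates in \cite{ingram}; see also \cite{pcfpoly}.

Write $f(x)=\tilde{f}(x+c)-c$, where $\tilde{f}$ is centered and $\tilde{f}(c)=c$. By Theorem~\ref{th:main}, each coordinate of $\tilde{f}$ involves at most $d$ variables and has bounded coefficients. At a given place, choose $i$ with $|c_i|$ maximal. The equation $\tilde{f}_i(c)=c_i$ then shows that the coordinates of $c$ are bounded, independently of $N$. The coefficients of $f$ are therefore bounded as well, and we sum over all places.
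\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadratic}]
When $d=2$ we have $\eta=\eta'=1$, and the only twists of $y^2+c$ by a power of $x$ are $y^2+c$ and $y^2+cx$.
\end{proof}

We close by comparing this with the list in \cite{ingram}, which concerns maps over $\QQ$ with a rational affine fixed point. For $c\in\QQ$, the polynomial $z^2+c$ is PCF exactly when $c\in\{0, -1, -2\}$, and $z^2-1$ has no finite rational fixed point. Corollary~\ref{cor:quadratic} thus leaves
\begin{gather*}
(x^2, y^2),\qquad(x^2, y^2-2),\qquad(x^2-2, y^2-2),\\
(x^2, y^2-x),\qquad(x^2, y^2-2x),\qquad(x^2-2y, y^2-2x).
\end{gather*}
These are the centered forms of the six maps found there.

\end{document}
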